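\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\tI}{\widetilde{\mathcal{I}}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\on}[1]{\|#1\|_{L^2(\Omega)}}

\title{Weak universality of $\Phi^4_3$ with general smoothing:\\ a short proof}
\author{Claude}
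\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erhard and Xu proved that weakly non-linear stochastic reaction-diffusion
equations on $\T^3$, with a polynomial potential and a general higher order
perturbation of the Laplacian, converge to the dynamical $\Phi^4_3$ model. We
give a short proof, under the same hypotheses and in the same topology. All
renormalised products are controlled by one second moment bound at a single
dyadic scale, and they inherit their convergence from that of the Wick powers.
The analytic part only compares classical solutions, by Gronwall's lemma.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Let $\xi$ be a space-time white noise on $\R\times\T^3$, where
$\T^3=(\R/\Z)^3$. The dynamical $\Phi^4_3(\lambda)$ model is the singular
equation $\partial_t\phi=\Delta\phi-\lambda\phi^3+\xi$, and its solutions are
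defined by approximation. Let $\bar X$ be the stationary solution of
$(\partial_t+1-\Delta)\bar X=\xi$. Fix an even probability density
$\rho\in C_c^\infty(\R^3)$, set $\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$ and
$\widetilde X_\eps=\rho_\eps*\bar X$, and consider
\begin{equation}\label{eq:standard}
\partial_t\phi_\eps=\Delta\phi_\eps-\lambda\phi_\eps^3+\rho_\eps*\xi
 +(\widetilde C_\eps+\nu)\phi_\eps,\qquad
\phi_\eps(0)=\widetilde X_\eps(0)+\bar\psi^\circ .
\end{equation}
Here $\widetilde C_\eps$ is the usual counterterm, recalled in
Appendix~\ref{app:standard}. By \cite{Hai14,CC18}, $\phi_\eps$ converges in
probability up to a positive random time. The limits, indexed by $\nu\in\R$,
form the $\Phi^4_3(\lambda)$ family of solutions started from
$\bar X(0)+\bar\psi^\circ$.

Erhard and Xu \cite{EX22} studied a different approximation, in which the noise
is not regularised:
\begin{equation}\label{eq:main}
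\partial_t\Phi_\eps=\lL_\eps\Phi_\eps-\eps^{-3/2}V'(\sqrt\eps\,\Phi_\eps)+\xi
 +C_\eps\Phi_\eps .
\end{equation}
The potential $V$ is an even polynomial, and $\lL_\eps$ is the Fourier
multiplier with symbol $-\eps^{-2}\qQ(2\pi\eps|k|)$. Their hypotheses on $\qQ$
are as follows.

\begin{assumption}\label{as:Q}
The function $\qQ:[0,\infty)\to\R$ is of class $C^5$, and:
\begin{enumerate}
\item $\qQ(z)=z^2+O(z^4)$ as $z\to0$;
\item $\qQ$ is positive on $(0,\infty)$;
\item for some $\eta>0$, $\qQ(z)\gtrsim z^{3+\eta}$ on $[1,\infty)$;
\item for each $\delta\in(0,1)$,
$\max_{0\le l\le5}|z^l\qQ^{(l)}(z)|\lesssim_\delta\qQ(z)^{1+\delta}$ on
$[1,\infty)$.
\end{enumerate}
\end{assumption}

Let $X_\eps$ be the stationary solution of $(\partial_t+1-\lL_\eps)X_\eps=\xi$.
We prove the following theorem, which is the main result of \cite{EX22}. The
norms in it are defined in Section~\ref{sec:notation}.

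\begin{thm}\label{th:main}
Let $\qQ$ satisfy Assumption~\ref{as:Q}, let $V$ be an even polynomial of
degree $2n\ge4$, and let $\kappa\in(0,\frac1{20}]$. With $\zeta$ a standard
normal variable, set
\[
\sigma^2=\frac12\int_{\R^3}\frac{\mathrm{d}\theta}{\qQ(2\pi|\theta|)},\qquad
\lambda=\frac16\,\E V^{(4)}(\sigma\zeta).
\]
There are constants
\begin{equation}\label{eq:C0}
C^0_\eps=\frac{\E V''(\sigma\zeta)}{\eps}
 +\frac{3\lambda^2}{32\pi^2}\log\eps+O(1)
\end{equation}
with the following property. Suppose that $C_\eps-C^0_\eps\to\nu$, and that
$\Phi_\eps(0)-X_\eps(0)\to\bar\psi^\circ$ in probability in $\bB^\kappa$. Then,
up to a random time $T^*>0$, $\Phi_\eps$ converges to the $\Phi^4_3(\lambda)$
solution $\bar\Phi$ with parameter $\nu$ started from
$\bar X(0)+\bar\psi^\circ$. If $\lambda>0$, then $T^*=\infty$ almost surely.

More precisely, let $\Phi_\eps=X_\eps-Y_\eps+U_\eps+v_\eps+w_\eps$ be the
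decomposition of Section~\ref{sec:derivation}. Then
$\bar\Phi=\bar X-\bar Y+\bar U+\bar v+\bar w$, and for every random time
$T<T^*$,
\begin{multline}\label{eq:conv}
\sup_{t\le T}\big(\|X_\eps(t)-\bar X(t)\|_{-\frac12-\kappa}
 +\|Y_\eps(t)-\bar Y(t)\|_{\frac12-\kappa}\big)\\
 +\|U_\eps-\bar U\|_{T,\eps}+\|(v_\eps-\bar v,w_\eps-\bar w)\|_T
 \longrightarrow0
\end{multline}
in probability. The left side is read as $+\infty$ if $\Phi_\eps$ has exploded
by time $T$.
\end{thm}

\begin{rmk}
This contains the notion of convergence used in \cite{EX22}. The term $U_\eps$
is the linear evolution of the initial remainder. In \cite{EX22} that remainder
is split into two convergent parts, whose linear evolutions are added to
$v_\eps$ and $w_\eps$. Lemma~\ref{le:initial} applies to each part, and the
norm $\mathcal Y_{T,\eps}$ of \cite{EX22} is dominated by each of the last two
norms in \eqref{eq:conv}.
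\end{rmk}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We deduce the result from Theorems~\ref{th:pde} and~\ref{th:stoch}. The
expansion \eqref{eq:C0} is Proposition~\ref{pr:constants}.

Section~\ref{sec:setup} puts \eqref{eq:main} and \eqref{eq:standard} in a
common form, with random data $D_\eps$ and $\widetilde D_\eps$. By
Theorem~\ref{th:stoch}, both converge in probability to the same limit
$\bar D$, and the first line of \eqref{eq:conv} tends to zero for both
equations. Any sequence $\eps\to0$ has a subsequence along which these
convergences are almost sure. Along it, Theorem~\ref{th:pde} gives a time $T^*$
and a pair $(\bar v,\bar w)$, determined by $\bar D$, which is the limit on
$[0,T^*)$ of the pairs $(v,w)$ of both equations. The time $T^*$ is measurable,
since it is the supremum of the times up to which $v+w$ stays bounded along this
subsequence. Lemma~\ref{le:initial} handles the linear evolutions. This proves
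\eqref{eq:conv}. It also shows that $\phi_\eps$ converges to
$\bar X-\bar Y+\bar U+\bar v+\bar w$, which is therefore the
$\Phi^4_3(\lambda)$ solution.

Now let $\lambda>0$. By Theorem~\ref{th:global} and Fatou's lemma, almost
surely,
\[
\liminf\ \sup_{[S,T]\times\T^3}|\phi_\eps-\widetilde X_\eps|<\infty
\qquad\text{for all rational }0<S<T,
\]
along the above subsequence. Fix a realisation and take $S<T^*$. The function
$v+w$ attached to \eqref{eq:standard} converges uniformly on $[0,S]$. It equals
$\phi_\eps-\widetilde X_\eps+Y-U$, so along a further subsequence it is also
bounded on $[S,T]$. The last assertion of Theorem~\ref{th:pde} gives
$T^*\ge T$, and $T$ is arbitrary.
\end{proof}

\subsection{Motivation and related works}

\subsubsection{Earlier universality results}

Hairer and Quastel \cite{HQ18} found, for the KPZ equation, that formally
vanishing powers in the non-linearity change the limiting coupling constant. The
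$\Phi^4_3$ analogue is due to Hairer and Xu \cite{HX18}. It was extended to
non-Gaussian noise in \cite{SX18} and to non-polynomial potentials in
\cite{FG19}, and general smoothing was introduced in \cite{EX22}. Later work
includes a flow equation approach for the fractional Laplacian \cite{Duc21}, the
KPZ equation with polynomial smoothing \cite{KWX24}, long-range correlated noise
\cite{GT26}, and larger quintic perturbations \cite{CK26}.

We know of no proof of Theorem~\ref{th:main} other than that of \cite{EX22}.
For $\Phi^4_3$ itself, Jagannath and Perkowski \cite{JP23} give an elementary
solution theory through an exponential transform. That argument takes the
stochastic objects as given and uses the chain rule for $\Delta$, which is not
available for $\lL_\eps$.

\subsubsection{What is simplified, and what is borrowed}

The proof in \cite{EX22} estimates seven stochastic objects, and their
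distances to their limits, by multiple Fourier sums. It then solves a
paracontrolled fixed point problem in $\eps$-dependent spaces. We make two
changes.

The main one is Lemma~\ref{le:key}. It says that the contribution of the scale
$2^{-j}$ to any Fourier coefficient of any renormalised product has size at most
about $2^{-j}$, uniformly in $\eps$. One computation covers all products, all
chaoses and all degrees of $V$. At a fixed scale these are ordinary products of
convergent random variables, so their convergence follows by dominated
convergence. We never estimate a difference of renormalised products, and we
never have to extract a vanishing factor from the terms created by the higher
powers in $V$. The latter is the delicate step of \cite[Section~4]{EX22}.

The second change is that we never solve a singular equation. We compare
\eqref{eq:main} directly with \eqref{eq:standard}, treating the semigroup as one
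more input of a multilinear expression. Two blockwise identities replace the
commutator lemmas, and Gronwall's lemma covers the whole time interval at once.
The renormalised products are only needed in $L^p$ in time, so by stationarity
they are estimated at one time only.

The splitting into $v+w$ is the paracontrolled ansatz of \cite{GIP15,CC18}, in
the form used in \cite{MW17,EX22}. The two blockwise identities are the
mechanism behind the commutator and paralinearisation lemmas of \cite{GIP15}.
Trading powers of $\eps$ against covariances comes from \cite{HQ18,HX18}.
Dropping the symmetrisation of chaos kernels is as in \cite{Hai14,MWX17}, and
Lemma~\ref{le:criterion} is a variant of a criterion in \cite{MWX17}. Low
chaoses are separated by Gaussian integration by parts in \cite{FG19}, and Wick
powers are measured in $L^p$ in time in \cite{DPD03}. The differentiation of the
symbol in Lemma~\ref{le:kernel} follows \cite[Appendix~A]{EX22}.

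No statement of \cite{EX22} is used. Apart from textbook facts on Besov spaces
and Gaussian fields, the only result we import is the non-explosion of the
standard model (Theorem~\ref{th:global}). As in \cite{EX22}, it serves only to
show that $T^*=\infty$ when $\lambda>0$.

\subsection{Structure of the article}

Section~\ref{sec:setup} defines the stochastic objects and derives the
equations for the remainder. Section~\ref{sec:pde} is deterministic and proves
their stability. Section~\ref{sec:stoch} contains the probabilistic estimates.
The appendices give the semigroup bounds and the facts needed about the standard
model.

\subsection{Notations}\label{sec:notation}

We take $\eps\le\frac12$. Implicit constants never depend on $\eps$, on
frequencies or on dyadic indices, and $c>0$ is a small constant depending on
$\qQ$. For $z=(t,x)\in\R\times\T^3$, let $|x|$ be the distance from $x$ to $0$,
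and put
\[
t_*=|t|\wedge1,\qquad |z|=t_*^{1/2}+|x|,\qquad
\mu_j(x)=2^{3j}(1+2^j|x|)^{-5}.
\]
Thus $|z|\lesssim1$. The blocks $\Delta_j$, $\tD_j$, the products
$\prec,\succ,\circ$ and the norm $\|\cdot\|_\alpha$ of $\bB^\alpha$ are recalled
in Appendix~\ref{app:besov}. The supremum norm on $\T^3$ is $\|\cdot\|_\infty$.

Let $a_\eps(k)=1+\eps^{-2}\qQ(2\pi\eps|k|)$ and
$a_0(k)=\langle k\rangle^2=1+4\pi^2|k|^2$. Assumption~\ref{as:Q} gives
$a_\eps(k)\gtrsim\langle k\rangle^2$ and $a_\eps(k)\to a_0(k)$. We write
$P^\eps_t$ for the multiplier $e^{-ta_\eps}$. For a family $P=(P_t)_{t>0}$ of
multipliers, $K_j(t,\cdot)$ is the kernel of $\Delta_jP_t$, and
\[
\iI F(t)=\int_0^tP_{t-s}F(s)\dd s,\qquad
\tI F(t)=\int_{-\infty}^tP_{t-s}F(s)\dd s .
\]
Finally, with $\delta_0>0$ arbitrary,
\begin{align*}
\|(v,w)\|_T&=\sup_{0<t\le T}\big(\|v(t)\|_{1-2\kappa}
 +t^{\frac12}\|w(t)\|_{1+2\kappa}\big)+\|(v,w)\|_{C^{1/8}([0,T];\bB^\kappa)},\\
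\|U\|_{T,\eps}&=\sup_{0<t\le T}\Big(\big(1\wedge\tfrac{\sqrt t}{\eps}\big)^{\delta_0}
 \|U(t)\|_\kappa+t^{\frac23}\|U(t)\|_{1+2\kappa}\Big)
 +\sup_{0<s<t\le T}s^{\frac14}\frac{\|U(t)-U(s)\|_\kappa}{(t-s)^{1/8}} .
\end{align*}

\section{Setting up the proof}\label{sec:setup}

We treat two models together, and mostly omit the index $\eps$.
\begin{itemize}
\item[(A)] For \eqref{eq:main}: $P=P^\eps$, $X=X_\eps$, the given $V$,
$\psi^\circ=\Phi_\eps(0)-X_\eps(0)$ and $\nu_\eps=C_\eps-C_\eps^0$.
\item[(B)] For \eqref{eq:standard}: $P=P^0$, $X=\widetilde X_\eps$,
$V(x)=\lambda x^4/4$, $\psi^\circ=\bar\psi^\circ$ and $\nu_\eps=\nu$.
\end{itemize}
In both models,
\begin{equation}\label{eq:X}
\widehat X(t,k)=\varrho(k)\int_{-\infty}^te^{-(t-s)a(k)}\,\widehat\xi(s,k)\dd s,
\end{equation}
with $(\varrho,a)=(1,a_\eps)$ or $(\widehat\rho(\eps\,\cdot),a_0)$. For fixed
$\eps$ and small $\theta>0$ we have $\sum_k\varrho^2a^{\theta-1}<\infty$, so $X$
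is a continuous function by Kolmogorov's criterion. We write
$G(z)=\E[X(0)X(z)]$ for its covariance and $X^{\diamond l}$ for its Wick powers.

\subsection{The origin of the coupling constant}

Let $c_\eps=\eps^{-1}\E V''(\sqrt\eps X)$ and
$f(x)=\eps^{-3/2}V'(\sqrt\eps x)-c_\eps x$. The Hermite expansion of $V'$ reads
\begin{equation}\label{eq:hermite}
f(X)=\sum_{l=3,5,\dots,2n-1}\lambda_l\,\eps^{\frac{l-3}2}X^{\diamond l},
\qquad\lambda_l=\frac1{l!}\,\E V^{(l+1)}(\sqrt\eps X).
\end{equation}
In model (A) the variance of $\sqrt\eps X$ tends to $\sigma^2$
(Lemma~\ref{le:cov}). Hence in both models the $\lambda_l$ are bounded and
$\lambda_3\to\lambda$. All other terms in \eqref{eq:hermite} carry a positive
power of $\eps$, which is why one expects the two models to have the same limit.

\subsection{Definition of the stochastic objects}

For $0\le m\le2n-1$, let
\begin{equation}\label{eq:W}
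W_m=\frac{f^{(m)}(X)}{m!}
 =\sum_{l}\binom lm\lambda_l\,\eps^{\frac{l-3}2}X^{\diamond(l-m)},
\qquad Y=\tI W_0,\qquad Z=\tI W_1 .
\end{equation}
These fields are stationary. The remaining constants are
\begin{equation}\label{eq:b}
b^0=\E[W_1Z]+2\,\E[W_2Y],\qquad C^0_\eps=c_\eps-b^0,\qquad b=b^0-1-\nu_\eps .
\end{equation}
In model (B), $c_\eps-b^0$ is the constant $\widetilde C_\eps$. We need two
renormalised products:
\begin{equation}\label{eq:Xi}
\Xi_0=W_1\circ Y-bX,\qquad \Xi_1=W_1\circ\iI W_1+2\,W_2\circ Y-b .
\end{equation}

\subsection{Derivation of the equations for the remainder}\label{sec:derivation}

In either model the mild solution is $X+\psi$, where
$\psi=P\psi^\circ-\iI[f(X+\psi)+b(X+\psi)]$. We have
$f(X+\psi)=\sum_mW_m\psi^m$ and $\iI W_0=Y-PY(0)$. Therefore, with
$u^\circ=\psi^\circ+Y(0)$ and $U(t)=P_tu^\circ$, the equation is equivalent to
\begin{equation}\label{eq:system}
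\psi=u-Y,\qquad u=U+v+w,\qquad v=-\iI(\psi\prec W_1),\qquad w=-\iI R,
\end{equation}
where
\begin{equation}\label{eq:Rdef}
R=\sum_{m\ge1}W_m\psi^m+b(X+\psi)-\psi\prec W_1 .
\end{equation}
To remove the divergent constant $b$ from $R$, set
\[
A_j=\Delta_j\iI(\psi\prec W_1)-\psi\,\Delta_j\iI W_1,\qquad
B_j=\Delta_j(\psi^2)-2\psi\,\Delta_j\psi .
\]
By the definition of the resonant product,
\begin{align*}
W_1\circ\psi&=W_1\circ(U+w)-W_1\circ Y-\psi\,(W_1\circ\iI W_1)
 -\textstyle\sum_jA_j\,\tD_jW_1,\\
W_2\circ\psi^2&=2\psi\,(W_2\circ u)-2\psi\,(W_2\circ Y)
 +\textstyle\sum_jB_j\,\tD_jW_2 .
\end{align*}
Substituting into \eqref{eq:Rdef} gives
\begin{equation}\label{eq:R}
\begin{split}
R={}&-\Xi_0-\psi\,\Xi_1+\psi\succ W_1+W_1\circ(U+w)-\sum_jA_j\,\tD_jW_1\\
&+\psi^2\prec W_2+\psi^2\succ W_2+2\psi\,(W_2\circ u)+\sum_jB_j\,\tD_jW_2
 +\sum_{m\ge3}W_m\psi^m .
\end{split}
\end{equation}
For fixed $\eps$ the $W_m$ are continuous, and the other factors are H\"older
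continuous in space for $t>0$. So the resonant series converge absolutely and
\eqref{eq:R} is an exact identity.

\section{Solution theory}\label{sec:pde}

This section is deterministic. We fix $\delta=\kappa/(10n)$.

\subsection{The stability theorem}

A \emph{datum} is a tuple $D=(P,u^\circ,Y,W_1,\dots,W_{2n-1},\Xi_0,\Xi_1)$ for
which
\[
\|D\|_{T}=[P]_\delta+\|u^\circ\|_\kappa+\|Y\|_{C([0,T];\bB^{1/2-\delta})}
 +\|Y\|_{C^{1/8}([0,T];L^\infty)}+\|g_D\|_{L^{1/\delta}(0,T)}
\]
is finite for all $T$. Here $[P]_\delta$ is the kernel norm \eqref{eq:Pnorm},
and
\[
g_D(t)=\|W_1(t)\|_{-1-\delta}+\|W_2(t)\|_{-\frac12-\delta}
 +\|\Xi_0(t)\|_{-\frac12-\delta}+\|\Xi_1(t)\|_{-\delta}
 +\sum_{m\ge3}\|W_m(t)\|_{-\delta}.
\]
We write $D_k\to\bar D$ if $\|D_k-\bar D\|_T\to0$ for all $T$. A datum is
\emph{classical} if $P=P^\eps$ for some $\eps\in[0,\frac12]$, the $W_m$ are
continuous functions, and \eqref{eq:Xi} holds for some continuous $X$ and some
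$b\in\R$.

For a classical datum, \eqref{eq:system}--\eqref{eq:Rdef} is a Volterra equation
for $v+w$, whose non-linearity is a polynomial in $\psi$ with continuous
coefficients. By \eqref{eq:smoothing}, we have
$\|U(t)\|_\infty\lesssim t^{-\delta}$ and
$\|P_t\|_{L^\infty\to L^\infty}\lesssim t^{-2\delta}$. Since $(2n+1)\delta<1$,
Picard iteration gives a unique maximal solution
$v+w\in C([0,\tau)\times\T^3)$, which is unbounded if $\tau<\infty$.

\begin{thm}\label{th:pde}
Let $\bar D$ be a limit of classical data. There are $T^*\in(0,\infty]$ and a
pair $(\bar v,\bar w)$ on $[0,T^*)$, depending only on $\bar D$, with the
following property. For all classical $D_k\to\bar D$ and all $T<T^*$, we have
$\tau_k>T$ for large $k$, and $\|(v_k-\bar v,w_k-\bar w)\|_T\to0$.

Moreover, $T^*\ge T$ whenever there are classical $D_k\to\bar D$ with $\tau_k>T$
and with $v_k+w_k$ uniformly bounded on $[0,T]\times\T^3$.
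\end{thm}

\subsection{Some preliminary bounds}

We fix a horizon $T_0$, on which constants may depend, and let $T\le T_0$. For
$\alpha,\beta<1-\delta$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_0^t(t-s)^{-\alpha}s^{-\beta}g(s)\dd s
 \lesssim t^{1-\alpha-\beta-\delta}\|g\|_{L^{1/\delta}(0,t)} .
\end{equation}

\begin{lem}\label{le:schauder}
Let $P$ be any family of multipliers. If
$\|F_1(t)\|_{-1-\delta}\le t^{-\delta}g(t)$ and
$\|F_2(t)\|_{-\frac12-\kappa}\le t^{-\frac12-\kappa}g(t)$ on $(0,T]$, then
$\|(\iI F_1,\iI F_2)\|_T\lesssim[P]_\delta\|g\|_{L^{1/\delta}(0,T)}$.
\end{lem}

\begin{proof}
We apply \eqref{eq:smoothing} and then \eqref{eq:holder}. For the time
increments we write
\[
\iI F(t)-\iI F(s)=\int_s^tP_{t-r}F(r)\dd r+\int_0^s(P_{t-r}-P_{s-r})F(r)\dd r,
\]
and insert $1\le(t-s)^{1/8}(t-r)^{-1/8}$ in the first integral. In both
integrals the factor $(t-s)^{1/8}$ then costs $\frac18$ in $\alpha$. The
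exponents are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
&\alpha&\beta&1-\alpha-\beta-\delta\\\hline
\iI F_1\text{ in }\bB^{1-2\kappa}&1-\kappa+\frac32\delta&\delta
 &\kappa-\frac72\delta>0\\
\iI F_1\text{ in }C^{1/8}\bB^\kappa&\frac58+\frac12\kappa+\frac32\delta&\delta
 &\frac38-\frac12\kappa-\frac72\delta>0\\
\iI F_2\text{ in }\bB^{1+2\kappa}&\frac34+\frac32\kappa+\delta&\frac12+\kappa
 &-\frac14-\frac52\kappa-2\delta>-\frac12\\
\iI F_2\text{ in }C^{1/8}\bB^\kappa&\frac38+\kappa+\delta&\frac12+\kappa
 &\frac18-2\kappa-2\delta>0
\end{array}
\]
The inequalities hold because $\kappa\le\frac1{20}$ and
$\delta\le\frac\kappa{20}$.
\end{proof}

For a classical datum and $T<\tau$, \eqref{eq:Rdef} shows that
$\|\psi\prec W_1\|_0=O(t^{-\delta})$ and $\|R\|_0=O(t^{-2n\delta})$, with
constants depending on the solution. So the lemma shows that
$\nN(T):=1+\|(v,w)\|_T$ is finite. The next bound is uniform, and it is linear
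in $\nN$.

\begin{lem}\label{le:R}
Let $D$ be classical and $T<\tau$. Suppose that $\|D\|_{T_0}\le M$ and that
$|v+w|\le M$ on $[0,T]\times\T^3$. Then for $0<t\le T$,
\[
\|(\psi\prec W_1)(t)\|_{-1-\delta}\lesssim_M t^{-\delta}g_D(t),\qquad
\|R(t)\|_{-\frac12-\kappa}\lesssim_M t^{-\frac12-\kappa}g_D(t)\,\nN(t).
\]
\end{lem}

\begin{proof}
We use \eqref{eq:smoothing} for $U$, and the interpolation inequality
$\|u\|_{1/3}^2\lesssim\|u\|_\infty\|u\|_{2/3}$. For $0<s<t$, they give
\begin{equation}\label{eq:basic}
\begin{aligned}
\|\psi(t)\|_\infty+\|u(t)\|_\infty&\lesssim t^{-\delta},\\
\|\psi(t)\|_{\frac12-\delta}+\|u(t)\|_{\frac23}+\|(U+w)(t)\|_{1+\kappa}
 &\lesssim t^{-\frac12-\delta}\nN(t),\\
\|\psi(t)\|_{\frac13}&\lesssim t^{-\frac14-\delta}\nN(t)^{\frac12},\\
\|\psi(t)-\psi(s)\|_\infty&\lesssim(t-s)^{\frac18}s^{-\frac18-\delta}\nN(t).
\end{aligned}
\end{equation}
The first claim now follows from \eqref{eq:bony}. The same estimates bound the
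terms of \eqref{eq:R} that do not involve $A_j$ or $B_j$. In order of
appearance, their $\bB^{-\frac12-\kappa}$ norms are at most a constant times
$g_D(t)$ times
\[
1,\quad\|\psi\|_{\frac13},\quad\|\psi\|_{\frac12-\delta},\quad
\|U+w\|_{1+\kappa},\quad\|\psi\|_\infty^2,\quad\|\psi\|_\infty^2,\quad
\|\psi\|_\infty\|u\|_{\frac23},\quad\|\psi\|_\infty^{m-1}\|\psi\|_{\frac13}.
\]
Each of these is $\lesssim t^{-\frac12-\kappa}\nN(t)$.

Let $\varphi_j$ be the kernel of $\Delta_j$. Expanding the square shows that
\[
B_j(x)=\int\varphi_j(y)\big(\psi(x-y)-\psi(x)\big)^2\dd y
 -\mathbf 1_{j=-1}\,\psi(x)^2 .
\]
Hence $\|B_j\|_\infty\lesssim2^{-2j/3}\|\psi\|_{1/3}^2
\lesssim2^{-2j/3}t^{-\frac12-2\delta}\nN(t)$. This is summable against
$\|\tD_jW_2\|_\infty\lesssim2^{j(\frac12+\delta)}g_D(t)$.

For $A_j$, the spectral supports of the terms of the paraproduct give
\[
A_j(t,x)=\sum_{|i-j|\le4}\int_0^t\!\!\int K_j(t-s,x-y)
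 \big(S_{i-1}\psi(s,y)-\psi(t,x)\big)\Delta_iW_1(s,y)\dd y\dd s .
\]
By the last two lines of \eqref{eq:basic}, the bracket is
$\lesssim s^{-\frac14-\delta}\nN(t)(2^{-j}+|x-y|+\sqrt{t-s})^{1/4}$. We
integrate in $y$ using \eqref{eq:Pnorm}, and apply
$(1+r)^{1/8}e^{-cr}\lesssim r^{-9/10}$ with $r=(t-s)4^j$. Together with
\eqref{eq:holder}, this gives
\begin{align*}
\|A_j(t)\|_\infty&\lesssim2^{j(1+\delta-\frac14-\frac95)}\nN(t)
 \int_0^t(t-s)^{-\frac9{10}-\delta}s^{-\frac14-\delta}g_D(s)\dd s\\
&\lesssim2^{-j(\frac{21}{20}-\delta)}\,t^{-\frac12}\nN(t).
\end{align*}
Since $2\delta<\frac1{20}$, this is summable against
$\|\tD_jW_1\|_\infty\lesssim2^{j(1+\delta)}g_D(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pde}}

\textit{Step 1: a priori bound.} Under the hypotheses of Lemma~\ref{le:R}, the
two lemmas give
\[
\nN(t)^{1/\delta}\lesssim_M1+\int_0^tg_D(s)^{1/\delta}\nN(s)^{1/\delta}\dd s .
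\]
By Gronwall's lemma, $\|(v,w)\|_T\lesssim_M1$.

\medskip\noindent
\textit{Step 2: stability.} Let $D$ and $D'$ both satisfy these hypotheses, and
put
\[
d(t)=\|D-D'\|_{T_0}+\|(v-v',w-w')\|_t .
\]
By Step 1, both solutions satisfy \eqref{eq:basic} with $\nN\lesssim1$. Their
differences satisfy the same four bounds, each with $d(t)$ times the stated
function of time on the right side. For $U$, this uses
$U-U'=(P-P')u^\circ+P'(u^\circ-u'^\circ)$.

Every term of \eqref{eq:R} is multilinear in $P,W_m,\Xi_0,\Xi_1,\psi,u$ and
$U+w$, and the proof of Lemma~\ref{le:R} uses only the norms of these
arguments. Changing one argument at a time therefore yields
\[
\|(R-R')(t)\|_{-\frac12-\kappa}\lesssim_M t^{-\frac12-\kappa}
 \big((g_D+g_{D'})(t)\,d(t)+g_{D-D'}(t)\big).
\]
The same bound, with weight $t^{-\delta}$, holds for
$\psi\prec W_1-\psi'\prec W_1'$ in $\bB^{-1-\delta}$. Write
$w'-w=\iI(R-R')+(\iI-\iI')R'$, and likewise for $v$. Lemma~\ref{le:schauder},
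applied to $P$ and to $P-P'$, gives
\[
d(t)^{1/\delta}\lesssim_M\|D-D'\|_{T_0}^{1/\delta}
 +\int_0^t(g_D+g_{D'})(s)^{1/\delta}\,d(s)^{1/\delta}\dd s .
\]
By Gronwall's lemma,
\begin{equation}\label{eq:stab}
\|(v-v',w-w')\|_T\lesssim_M\|D-D'\|_{T_0}.
\end{equation}

\medskip\noindent
\textit{Step 3: conclusion.} Define $T^*$ as the supremum of the times $T$
described in the last assertion of the theorem. Let $D_k\to\bar D$ be classical.
As long as $t\le1$ and $|v_k+w_k|\le1$ up to time $t$, Step 1 gives
$\|(v_k+w_k)(t)\|_\infty\lesssim t^{1/8}$. By continuity, the solutions exist
and stay below $1$ for a time independent of $k$. Hence $T^*>0$.

Let $T<T^*$. Choose classical $D_k'\to\bar D$ and $M$ such that
$|v_k'+w_k'|\le M$ on $[0,T]\times\T^3$. The bound \eqref{eq:stab} applies to
$D_k$ and $D_k'$ until $\|v_k+w_k\|_\infty$ reaches $M+1$. Its right side tends
to zero, so for large $k$ this level is not reached by time $T$, and $\tau_k>T$.
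Now \eqref{eq:stab} shows that $(v_k,w_k)$ is Cauchy for $\|\cdot\|_T$ and has
the same limit as $(v'_k,w'_k)$. So the limit does not depend on the sequence
$(D_k)$. \qed

\section{Convergence of the stochastic objects}\label{sec:stoch}

\subsection{The convergence theorem and a criterion}

In this section, \emph{convergence} means convergence along every sequence
$\eps\to0$, where each term may belong to either model. In particular, the two
models then have the same limit.

\begin{thm}\label{th:stoch}
The data $D$ defined in Section~\ref{sec:setup} converge in probability.
Moreover, $X\to\bar X$ in probability in $C([0,T];\bB^{-\frac12-\delta})$ for
every $T$.
\end{thm}

\begin{lem}\label{le:criterion}
Let $F_\eps$ be jointly stationary fields on $\R\times\T^3$ in a fixed finite
sum of Wiener chaoses. Suppose that $\on{\Delta_iF_\eps(0,0)}\lesssim
2^{-i\alpha}$, and that $\Delta_iF_\eps(0,0)$ converges in $L^2(\Omega)$ for
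each $i$. Let $\beta<\alpha$ and $q,T<\infty$. Then $F_\eps(0,\cdot)$ converges
in $L^q(\Omega;\bB^\beta)$, and $F_\eps$ converges in
$L^q(\Omega\times[0,T];\bB^\beta)$.

If also $\on{\Delta_iF_\eps(t,0)-\Delta_iF_\eps(0,0)}\lesssim
|t|^\theta2^{-i\alpha}$, then $F_\eps$ converges in
$L^q(\Omega;C^{\theta'}([0,T];\bB^\beta))$ for $0\le\theta'<\theta$.
\end{lem}

\begin{proof}
For any such field, Bernstein's inequality, stationarity and hypercontractivity
give
\[
\E\|F(t)\|_\beta^q\lesssim\sum_i2^{i(\beta q+3)}\on{\Delta_iF(0,0)}^q .
\]
Take $q$ large and $F=F_\eps-F_{\eps'}$. Dominated convergence gives the first
claim. Under the extra hypothesis, the same inequality shows that the norm of
$F(t)-F(s)$ in $L^q(\Omega;\bB^\beta)$ is $\lesssim\min(|t-s|^\theta,o(1))$.
Kolmogorov's criterion gives the second claim.
\end{proof}

\subsection{Notations and observations}

The letter $\iota$ denotes an arbitrarily small positive number. A bound by
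$2^{\alpha j+}$ means a bound by $C_\iota2^{(\alpha+\iota)j}$ for every $\iota$.
For a stationary field, $\on F$ is the norm of its value at one point. For Wiener
chaos we refer to \cite[Chapter~1]{Nua06}.

By Lemma~\ref{le:kernel},
$|K_j(t,y)|\lesssim t^{-\iota}e^{-ct4^j}\mu_j(y)$. Also
$|\varphi_j|\lesssim\mu_j$. The integrals below reduce to two bounds, both of
which follow by scaling:
\begin{gather}
\sup_x\int\mu_j(y)|x-y|^{-\gamma}\dd y\lesssim2^{j\gamma}
 \qquad(0\le\gamma<3),\label{eq:space}\\
\int_0^\infty\!\!\int_0^\infty(t_*t'_*)^{-\alpha}(t-t')_*^{-\beta}
 e^{-c(t+t')4^j}\dd t\dd t'\lesssim4^{j(2\alpha+\beta-2)},\label{eq:time}
\end{gather}
the latter for $\alpha,\beta\in[0,1)$ with $2\alpha+\beta<2$. From \eqref{eq:X}
we also have
\begin{equation}\label{eq:modes}
\E|\widehat X(t,k)|^2\lesssim\langle k\rangle^{-2},\qquad
\E|\widehat X(t,k)-\widehat X(0,k)|^2\lesssim|t|\wedge\langle k\rangle^{-2}.
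\end{equation}

\subsection{Preliminary lemmas}

\begin{lem}\label{le:cov}
In both models, $|G(z)|\lesssim(|z|+\eps)^{-1}$. In model (A),
$\eps G(0)=\sigma^2+O(\eps)$.
\end{lem}

\begin{proof}
In model (A), $2\eps G(0)=\eps^3\sum_k(\eps^2+\qQ(2\pi\eps|k|))^{-1}$. Put
$H(\theta)=1/\qQ(2\pi|\theta|)$. Then $H\lesssim|\theta|^{-2}$. By
\eqref{eq:Qder} with exponent $\frac16$ and the growth of $\qQ$, also
$|\nabla^2H|\lesssim|\theta|^{-4}$. By the midpoint rule, the term of index
$k\ne0$ differs from the integral of $H$ over the cube of side $\eps$ centred
at $\eps k$ by $O(\eps^5|\eps k|^{-4})$. For $k=0$, both quantities are
$O(\eps)$. Summing over $k$ proves the second claim, and hence
$|G|\le G(0)\lesssim\eps^{-1}$.

Next, $G(t,\cdot)=\frac12\sum_j\int_{|t|}^\infty K_j(s,\cdot)\dd s$. So
\eqref{eq:kernel} with exponent $\frac12$ gives
\[
|G(z)|\lesssim\sum_j2^j(1+\eps2^j)(1+2^j|z|)^{-5}
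 \lesssim|z|^{-1}+\eps|z|^{-2},
\]
which proves the first claim for (A). The case $\eps=0$ of this computation
shows that the covariance $\bar G$ of $\bar X$ is $O(|z|^{-1})$. The claim for
(B) follows, since there $G=\rho_\eps*\rho_\eps*\bar G$.
\end{proof}

In particular $\eps|G|\lesssim1$, so each factor $\eps$ cancels one factor $G$.
By \eqref{eq:W},
\begin{equation}\label{eq:covW}
|\E[W_m(0)W_m(z)]|\lesssim\sum_{l\ge\max(3,m)}\eps^{l-3}|G(z)|^{l-m}
 \lesssim|z|^{-(3-m)_+}.
\end{equation}

\begin{lem}\label{le:first}
We have $\on{\Delta_jW_m}\lesssim2^{j(3-m)_+/2}$ for $m\ge1$, and
\[
\on{\Delta_jX}\lesssim2^{j/2},\qquad\on{\Delta_jY}\lesssim2^{-j/2+},\qquad
\on{\Delta_jZ}\lesssim2^{-j+}.
\]
For $\theta\in(0,\frac14)$, the increments of $X$ and $Y$ over a time $\tau$
obey the same bounds multiplied by $(\tau4^j)^\theta$. For fixed $j$, the values
of $\Delta_jW_m$, $\Delta_jX$, $\Delta_jY$ and $\Delta_jZ$ at a point converge
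in $L^2(\Omega)$.
\end{lem}

\begin{proof}
The claims for $X$ follow from \eqref{eq:X} and \eqref{eq:modes}. The bound for
$W_m$ follows from \eqref{eq:covW} and \eqref{eq:space}. For $m=0,1$ we use
$|z|^{-(3-m)}\le t_*^{-1/2}|x|^{-(2-m)}$. Then \eqref{eq:space} and
\eqref{eq:time} give $\on{\Delta_j\tI W_m}^2\lesssim2^{j(2-m)}2^{-3j+}$, as
required. An increment of $\Delta_jY$ is the sum of two integrals of $W_0$,
against translates of $K_j(t)\mathbf 1_{t<\tau}$ and $K_j(t+\tau)-K_j(t)$. By
Lemma~\ref{le:kernel}, these kernels obey the bound for $K_j$ multiplied by
$(\tau/t)^\theta$, so the same computation applies.

For the convergence, consider the terms of \eqref{eq:W} one by one. If $l>3$,
the covariance tends to zero away from the origin and is dominated as in
\eqref{eq:covW}. So the contribution of this term vanishes in $L^2(\Omega)$.

The term $l=3$ is a convergent constant times $X^{\diamond d}$, where $d=3-m$.
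Let $X,X'$ be two members of the sequence, with cross-covariance $G'$. By
\eqref{eq:X}, $\widehat{G'}(t,k)$ converges to the corresponding coefficient of
$\bar G$ and is $O(\langle k\rangle^{-2}e^{-c|t|\langle k\rangle^2})$. Hence
$G'(t,\cdot)\to\bar G(t,\cdot)$ in $L^2(\T^3)$ for all $t$, with bounded norms.
For $t\ne0$ the convergence is uniform in $x$, and
$\|G'(t,\cdot)\|_\infty\lesssim|t|^{-1/2}$. So $G'(t,\cdot)^d$ converges in
$L^1(\T^3)$ if $d\le2$ or $t\neq0$, with norm $O(t_*^{-1/2})$. The case $d=3$
occurs only under $\tI$. For fixed $j$, the kernels $K_j(t,\cdot)$ converge
uniformly and are $O_j(e^{-t})$. By dominated convergence, the inner product of
the two random variables in question has a limit as $\eps,\eps'\to0$. The
sequence is therefore Cauchy.
\end{proof}

The next lemma is the core of the proof. Let
\[
b_j=\E[W_1\Delta_jZ]+2\,\E[W_2\Delta_jY],\qquad\text{so that}\quad
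b^0=\sum_jb_j .
\]

\begin{lem}\label{le:key}
At any fixed time, every Fourier coefficient of each of the fields
\[
W_1\Delta_jZ-\E[W_1\Delta_jZ],\qquad W_2\Delta_jY-\E[W_2\Delta_jY],\qquad
W_1\Delta_jY-b_jX
\]
is bounded in $L^2(\Omega)$ by $2^{-j+}$, uniformly in $\eps$ and in the
frequency.
\end{lem}

\begin{proof}
Write $z=(0,x)$, $h=(t,y)$ and $h'=(t',y')$, with $t,t'>0$. The three products
have the form $\int K_j(h)W_m(z)W_{m'}(z-h)\dd h$. The lowest Wick degrees of
the two factors are $(d_1,d_2)=(2,2)$, $(1,3)$ and $(2,3)$ respectively. Put
$d=d_1+d_2\in\{4,5\}$. By \eqref{eq:W} and the product formula for Wick powers,
each product is a finite linear combination, with bounded coefficients, of the
fields
\begin{equation}\label{eq:term}
\eps^{\frac12(2p+r+s-d)}\int K_j(h)\,G(h)^p\;
 X(z)^{\diamond r}\diamond X(z-h)^{\diamond s}\dd h ,
\end{equation}
where $p+r\ge d_1$, $p+s\ge d_2$ and $r+s\equiv d\pmod 2$. The terms with
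$r+s=0$ make up the expectations, which have been subtracted.

\medskip\noindent
\textit{The first chaos.} By parity, it occurs only in the third product. By
Gaussian integration by parts, the first chaos component of a polynomial
$F(X(z),X(z'))$ is $\E[\partial_1F]X(z)+\E[\partial_2F]X(z')$. Apply this to
$F(x_1,x_2)=f'(x_1)f(x_2)$. The term with $\partial_1F$ contributes
$2\E[W_2\Delta_jY]X$. Hence the first chaos component of $W_1\Delta_jY-b_jX$ is
\[
\int K_j(h)\,\E[W_1(0)W_1(h)]\,\big(X(z-h)-X(z)\big)\dd h .
\]
By \eqref{eq:modes},
$\on{e^{-2\pi ik\cdot y}\widehat X(-t,k)-\widehat X(0,k)}\lesssim|h|$, uniformly
in $k$. With \eqref{eq:covW}, this bounds each Fourier coefficient by
$\int|K_j(h)||h|^{-1}\dd h\lesssim2^{-j+}$.

\medskip\noindent
\textit{All higher chaoses.} Let $r+s\ge2$. By parity, $r+s\ge d-2$.
Symmetrising a chaos kernel does not increase its norm. So the second moment of
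any Fourier coefficient of \eqref{eq:term} is at most $(r+s)!$ times
\[
J=\eps^{2p+r+s-d}\iiint|K_j(h)K_j(h')|\,|G(h)G(h')|^p\,|G(z)|^r\,|G(z')|^s
 \dd x\dd h\dd h',
\]
where $z'=z-h+h'$. We show that $J\lesssim2^{-2j+}$, by using the powers of
$\eps$ to cancel factors of $G$.

If $p=0$, we lower $(r,s)$ to $(d_1,d_2)$. What remains besides the kernels is
$\lesssim|x|^{-2}|z'|^{-3}$. Take $x'=x-y+y'$ as a variable in place of $x$. The
integral over $y$ gives $2^{2j}$ by \eqref{eq:space}, and the integral over $x'$
gives $(t-t')_*^{-\iota}$. By \eqref{eq:time}, $J\lesssim2^{2j}2^{-4j+}$.

If $p=1$, we lower $(r,s)$ to $(d_1-1,d_2-1)$. The integral over $x$ is
$\lesssim\int|x|^{-1}|z'|^{-2}\dd x\lesssim(t-t')_*^{-\iota}$. Since
$|G(h)G(h')|\lesssim(t_*t'_*)^{-1/2}$, \eqref{eq:time} gives
$J\lesssim2^{-2j+}$.

If $p\ge2$, then $\eps^{p-1}|G(h)|^p\lesssim\eps^\iota t_*^{-(1+\iota)/2}$, and
likewise for $h'$. For the remaining factors, H\"older's inequality and
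$d-2\le\min(3,r+s)$ give
\[
\eps^{r+s-(d-2)}\int|G(z)|^r|G(z')|^s\dd x
 \lesssim\int(|x|+\eps)^{-3}\dd x\lesssim|\log\eps| .
\]
The factor $\eps^{2\iota}$ absorbs the logarithm, and \eqref{eq:time} again
gives $J\lesssim2^{-2j+}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stoch}}

The semigroups converge by Lemma~\ref{le:kernel}. Lemmas~\ref{le:criterion}
and~\ref{le:first} give the convergence of $X$, $Y$ and the $W_m$ in the
required norms. Here we take $\theta$ small for the spatial norms, and
$\theta=\frac15$ for the time regularity of $Y$. Hence
$u^\circ=\psi^\circ+Y(0)$ converges too.

It remains to treat $\Xi_0$ and $\Xi_1$. Set
\[
\Theta_j^0=\tD_jW_1\,\Delta_jY-b_jX,\qquad
\Theta^1_j=\tD_jW_1\,\Delta_jZ+2\,\tD_jW_2\,\Delta_jY-b_j .
\]
Since $\iI W_1=Z-PZ(0)$, we have
\begin{equation}\label{eq:Xisum}
\Xi_0=\sum_j\Theta^0_j+(1+\nu_\eps)X,\qquad
\Xi_1=\sum_j\Theta_j^1+1+\nu_\eps-W_1\circ PZ(0).
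\end{equation}
By stationarity and $\tD_j\Delta_j=\Delta_j$, the constant $b_j$ is the
expectation of the first two terms of $\Theta^1_j$. By hypercontractivity,
Lemma~\ref{le:first} also holds in $L^4(\Omega)$. So the Cauchy--Schwarz
inequality shows that $\Delta_i\Theta_j^0$ and $\Delta_i\Theta^1_j$ converge in
$L^2(\Omega)$ for fixed $i,j$, and that
\begin{equation}\label{eq:low}
\on{\Delta_i\Theta^0_j}\lesssim2^{\iota j}(2^{j/2}+2^{i/2}),\qquad
\on{\Delta_i\Theta^1_j}\lesssim2^{\iota j}.
\end{equation}

If $j\ge i+6$, then by \eqref{eq:support} we may drop $\tD_j$ when computing
$\Delta_i\Theta_j^0$ and $\Delta_i\Theta_j^1$. Distinct Fourier coefficients of
a stationary field are orthogonal, and $\Delta_i$ involves $O(2^{3i})$ of them.
Thus Lemma~\ref{le:key} gives
\begin{equation}\label{eq:high}
\on{\Delta_i\Theta^0_j}+\on{\Delta_i\Theta^1_j}
 \lesssim2^{3i/2}\,2^{-(1-\iota)j},\qquad j\ge i+6 .
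\end{equation}
This is summable in $j$ uniformly in $\eps$. So each block of the two series in
\eqref{eq:Xisum} converges in $L^2(\Omega)$. We pass from \eqref{eq:low} to
\eqref{eq:high} at $j=i+6$ for $\Theta^0$ and at $j=2i+8$ for $\Theta^1$, and
obtain
\[
\sum_j\on{\Delta_i\Theta_j^0}\lesssim2^{(\frac12+\iota)i},\qquad
\sum_j\on{\Delta_i\Theta_j^1}\lesssim2^{2\iota i}.
\]
By Lemma~\ref{le:criterion}, the two series converge in the norms required of
$\Xi_0$ and $\Xi_1$.

Finally, by Lemmas~\ref{le:criterion} and~\ref{le:first}, $Z(0)$ converges in
$\bB^{1-\iota}$, and $W_1$ converges in $L^q([0,T];\bB^{-1-\iota})$ for all
$q<\infty$. By \eqref{eq:smoothing} and Lemma~\ref{le:kernel}, both with
exponent $\iota$, $t^{3\iota}P_tZ(0)$ converges in $\bB^{1+2\iota}$, uniformly
on $(0,T]$. Taking $3\iota<\delta$ and using \eqref{eq:bony}, we see that
$W_1\circ PZ(0)$ converges in $L^{1/\delta}([0,T];L^\infty)$. \qed

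\subsection{The renormalisation constant}

\begin{prop}\label{pr:constants}
In model (A), the constant $C^0_\eps=c_\eps-b^0$ satisfies \eqref{eq:C0}.
\end{prop}

\begin{proof}
By Lemma~\ref{le:cov}, $c_\eps=\eps^{-1}\E V''(\sigma\zeta)+O(1)$ and
$\lambda_3=\lambda+O(\eps)$. Let $L_q(t)=(P_tG(t,\cdot)^q)(0)$. By \eqref{eq:W}
and \eqref{eq:b},
\[
b^0=18\lambda_3^2\int_0^\infty L_2\dd t
 +\sum_{3\le q<2n}O(\eps^{q-2})\int_0^\infty L_q\dd t .
\]
The Fourier coefficients of $G(t,\cdot)$ are positive, so
$0\le L_q(t)\le e^{-t}G(t,0)^q\lesssim e^{-t}(t_*^{1/2}+\eps)^{-q}$. Hence the
terms with $q\ge3$ are $O(1)$, and so is the integral of $L_2$ outside
$[\eps^2,1]$.

Treating $|k|\le1/\eps$ and $|k|>1/\eps$ separately, we find
\[
|e^{-ta_\eps(k)}-e^{-ta_0(k)}|\lesssim\eps^2t^{-1}e^{-ct\langle k\rangle^2}.
\]
Now $\widehat G(t,k)=\frac12\int_t^\infty e^{-sa_\eps(k)}\dd s$ has $\ell^1$
norm $O(t^{-1/2})$, and replacing $a_\eps$ by $a_0$ changes it by
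$O(\eps^2t^{-3/2})$ in $\ell^1$. So this replacement changes $L_2(t)$ by
$O(\eps^2t^{-2})$, whose integral over $[\eps^2,1]$ is $O(1)$.

Let $p_t$ be the heat kernel on $\R^3$. For $t\le1$ and
$x\in[-\frac12,\frac12]^3$, the kernel of $P^0_t$ is $p_t(x)+O(t^{-1/2})$, and
$\bar G(t,x)=\frac12\int_t^\infty p_s(x)\dd s+O(1)$. Up to $O(t^{-1/2})$, the
value of $L_2(t)$ at $\eps=0$ is therefore
\[
\frac14\int_t^\infty\!\!\int_t^\infty\!\!\int_{\R^3}p_tp_sp_{s'}\dd x\dd s\dd s'
=\frac1{4(4\pi)^3t}\int_1^\infty\!\!\int_1^\infty
 \frac{\mathrm{d}s\dd s'}{(s+s'+ss')^{3/2}}=\frac1{384\pi^2t},
\]
the last double integral being $2\pi/3$. Integrating over $[\eps^2,1]$ gives
$b^0=\frac{3\lambda^2}{32\pi^2}\log\frac1\eps+O(1)$.
\end{proof}

\appendix

\section{Besov spaces, paraproducts and semigroup estimates}\label{app:besov}

\subsection{Besov spaces and paraproducts}

The facts in this subsection are standard; see \cite[Chapter~2]{BCD11}, and
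\cite{GIP15} for the torus. Take a smooth radial dyadic partition of unity
$(\chi_j)_{j\ge-1}$. Here $\chi_{-1}$ is supported in $\{|k|\le\frac43\}$, and
$\chi_j=\chi(2^{-j}\cdot)$ for $j\ge0$, with $\chi$ supported in
$\{\frac34\le|k|\le\frac83\}$. Let $\Delta_j$ be the multiplier $\chi_j$, with
kernel $\varphi_j$. Put $\tD_j=\sum_{|i-j|\le1}\Delta_i$ and
$S_j=\sum_{i<j}\Delta_i$. The space $\bB^\alpha$ is the closure of the
trigonometric polynomials for the norm
$\|f\|_\alpha=\sup_j2^{j\alpha}\|\Delta_jf\|_\infty$. For $\alpha\in(0,1)$, this
norm is equivalent to the H\"older norm.

A product splits as $fg=f\prec g+f\circ g+f\succ g$, where
\[
f\prec g=g\succ f=\sum_iS_{i-1}f\,\Delta_ig,\qquad
f\circ g=\sum_j\tD_jf\,\Delta_jg .
\]
We use the estimates
\begin{equation}\label{eq:bony}
\begin{aligned}
\|f\prec g\|_\beta&\lesssim\|f\|_\infty\|g\|_\beta,\\
\|f\prec g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha<0),\\
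\|f\circ g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha+\beta>0),\\
\|fg\|_\alpha&\lesssim\|f\|_\infty\|g\|_\alpha+\|f\|_\alpha\|g\|_\infty
 &&(\alpha>0).
\end{aligned}
\end{equation}
Considering spectral supports, we have $\tD_j\Delta_j=\Delta_j$, and
$\Delta_j(S_{i-1}f\,\Delta_ig)=0$ for $|i-j|\ge5$. Also, the spectrum of
$(f-\tD_jf)\Delta_jg$ avoids $\{|k|<2^j/12\}$, so
\begin{equation}\label{eq:support}
\Delta_i(\tD_jf\,\Delta_jg)=\Delta_i(f\,\Delta_jg)\qquad\text{for }j\ge i+6 .
\end{equation}

\subsection{Bounds for the semigroup}

For $\gamma>0$ and a family of multipliers $P$, let $[P]_\gamma$ be the least
constant such that
\begin{equation}\label{eq:Pnorm}
|K_j(t,x)|+t|\partial_tK_j(t,x)|\le[P]_\gamma\,t^{-\gamma}e^{-ct4^j}\mu_j(x)
\qquad\text{for all }j,t,x .
\end{equation}
We have $\Delta_jP_tf=K_j(t)*\tD_jf$ and $\int\mu_j\lesssim1$. Hence, for
$\alpha\ge\beta$, $\theta\in[0,1]$ and $0<s<t$,
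\begin{equation}\label{eq:smoothing}
\begin{aligned}
\|P_tf\|_\alpha&\lesssim[P]_\gamma\,t^{-\frac{\alpha-\beta}2-\gamma}\|f\|_\beta,\\
\|(P_t-P_s)f\|_\alpha&\lesssim[P]_\gamma\,(t-s)^\theta
 s^{-\frac{\alpha-\beta}2-\gamma-\theta}\|f\|_\beta .
\end{aligned}
\end{equation}

\begin{lem}\label{le:kernel}
There is $c>0$ such that, for every $\gamma>0$ and uniformly in
$\eps\in[0,\frac12]$, the kernels of $P^\eps$ satisfy
\begin{equation}\label{eq:kernel}
|K_j(t,x)|+t|\partial_tK_j(t,x)|\lesssim_\gamma
 (1+\eps^2/t)^\gamma\,e^{-2ct4^j}\mu_j(x).
\end{equation}
Moreover, $[P^\eps]_\gamma\lesssim1$, and $[P^\eps-P^0]_\gamma\to0$ as
$\eps\to0$.
\end{lem}

\begin{proof}
For every $\gamma>0$, Assumption~\ref{as:Q} gives
\begin{equation}\label{eq:Qder}
|z^l\qQ^{(l)}(z)|\lesssim_\gamma\qQ(z)(1+\qQ(z))^\gamma,
\qquad z>0,\quad0\le l\le5 .
\end{equation}
The case $j=-1$ of \eqref{eq:kernel} involves finitely many modes and is
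immediate. For $j\ge0$ and $\theta$ in the support of $\chi$, put
$E(\theta)=ta_\eps(2^j\theta)$. Then $E\ge4ct4^j$ if $c$ is small. For $\eps>0$
we also have $1+\qQ(2\pi\eps2^j|\theta|)\le(1+\eps^2/t)(1+E)$. By
\eqref{eq:Qder}, the derivatives of $E$ of order at most five are therefore
\[
\lesssim E\,(1+E)^{\gamma/5}(1+\eps^2/t)^{\gamma/5},
\]
and this is clear for $\eps=0$ as well. So the derivatives of order at most
five of $\chi e^{-E}$ and $\chi Ee^{-E}$ are
$\lesssim(1+\eps^2/t)^\gamma e^{-E/2}$. Five integrations by parts give
\eqref{eq:kernel} for the corresponding kernels on $\R^3$. Periodisation adds
$O(2^{-2j})$ to $\mu_j$, and $2^{-2j}\lesssim\mu_j$ on $\T^3$. This proves
\eqref{eq:kernel}.

Now use \eqref{eq:kernel} with exponent $\gamma/2$. The ratio of its left side
to $t^{-\gamma}e^{-ct4^j}\mu_j$ is
$\lesssim(t^{\gamma/2}+t^\gamma)e^{-ct4^j}$. This is bounded, and it is small
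when $j$ or $t$ is large. For bounded $j$ and $t$, only finitely many modes are
involved, and $a_\eps(k)\to a_0(k)$. The last two claims follow.
\end{proof}

\begin{lem}\label{le:initial}
If $u_\eps\to u$ in $\bB^\kappa$, then $\|P^\eps u_\eps-P^0u\|_{T,\eps}\to0$ and
$\sup_{t\le T}\|P_t^0(u_\eps-u)\|_\kappa\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, the norm of $P^\eps_t$ on $\bB^\kappa$ is
$\lesssim(1+\eps^2/t)^{\delta_0/2}$. The case $\eps=0$ gives the second claim.
Together with \eqref{eq:smoothing}, this bound shows that $u\mapsto P^\eps u$
and $u\mapsto P^0u$ are bounded from $\bB^\kappa$ to $\|\cdot\|_{T,\eps}$,
uniformly in $\eps$. So we may assume that $u_\eps=u$ is a trigonometric
polynomial. The first claim then follows from $a_\eps(k)\to a_0(k)$.
\end{proof}

\section{The standard dynamical \texorpdfstring{$\Phi^4_3$}{Phi43} model}
\label{app:standard}

The counterterm in \eqref{eq:standard} is
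\[
\widetilde C_\eps=3\lambda\,\E\big[\widetilde X_\eps^2\big]
 -9\lambda^2\,\E\big[\widetilde X_\eps^{\diamond2}\;
 \tI(\widetilde X_\eps^{\diamond2})\big],
\]
where $\tI$ is built from $P^0$. The local convergence of $\phi_\eps$ was
reproved above, so \cite{Hai14,CC18} enter only through the definition of the
limit. The one result on the model that we use is its non-explosion.

\begin{thm}[Mourrat--Weber]\label{th:global}
Let $\lambda>0$ and $\nu\in\R$, and let $\bar\psi^\circ$ be a random element of
$\bB^\kappa$. The solutions of \eqref{eq:standard} are global. For $0<S<T$, the
random variables $\sup_{[S,T]\times\T^3}|\phi_\eps-\widetilde X_\eps|$ are
bounded in probability as $\eps\to0$.
\end{thm}

This is the global existence theorem \cite[Theorem~1.1]{MW17} for the
paracontrolled system, combined with the stability of that system under
convergence of the diagrams; see \cite[Section~1.2]{MW17} and \cite{CC18}. A
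bound on $\phi_\eps-\widetilde X_\eps$ proved directly for the regularised
equation is \cite[Theorem~2.1]{MoW20}. These results are pathwise and are stated
for $\lambda=1$. Multiplying the solution and the noise by $\sqrt\lambda$
reduces to that case.

\end{document}
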